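\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A Short Elementary Disproof of Charpin's Conjecture on BCH Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Zheng, Yang, Zhang, Yan and Xiong that, in an explicit family of $q$-ary primitive narrow-sense BCH codes, the minimum distance exceeds the Bose distance by an unbounded amount. The original proof depends on Ax's theorem and on a theorem of Kasami and Lin. We use neither. The lower bound needs only a weaker divisibility, which follows by expanding one product. Codewords attaining the bound come from repeated substitutions $x\mapsto a(x^q-x)+b$.
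\end{abstract}

\section{Introduction}
The BCH codes of Hocquenghem \cite{Hoc} and of Bose and Ray-Chaudhuri \cite{BRC} come with a lower bound on their minimum distance built into the definition. How far the true distance can lie above that bound is a classical question.

Let $q$ be a power of a prime $p$, let $n=q^m-1$, and fix a primitive element $\beta$ of $\F_{q^m}$. For $2\le\delta\le n$, the \emph{primitive narrow-sense} BCH code of \emph{designed distance} $\delta$ is
\begin{equation*}
\C_{(q,m,\delta)}=\Bigl\{(c_0,\ldots,c_{n-1})\in\F_q^n:\ \sum_{i=0}^{n-1}c_i\beta^{ij}=0\ \text{ for }1\le j<\delta\Bigr\}.
\end{equation*}
Its \emph{Bose distance} $d_B$ is the largest designed distance that yields the same code, and its minimum distance $d$ is at least $d_B$. The following statement was recorded for binary codes by Charpin \cite{Charpin} and later carried over to all $q$ (see \cite{Li}).

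\begin{conjecture}
Every primitive narrow-sense BCH code satisfies $d\le d_B+4$.
\end{conjecture}

Zheng, Yang, Zhang, Yan and Xiong \cite{ZYZYX} showed that no constant can take the place of $4$. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1]{ZYZYX}}]\label{mainth}
Let $q$ be a prime power and $m\ge13$. Put $u=\lfloor m/4\rfloor$ and $t=\lfloor(m-1)/3\rfloor$. If $s$ is an integer with $u\le s<t$ and $\delta=q^m-q^{m-1}-q^{m-1-u}-q^s-1$, then
\begin{equation*}
d_B(\C_{(q,m,\delta)})=\delta\quad\text{and}\quad d(\C_{(q,m,\delta)})\ge\delta+q^s .
\end{equation*}
For $q=2$ the inequality is an equality.
\end{theorem}

The proof in \cite{ZYZYX} imports three results. The cyclic description of punctured generalized Reed--Muller codes \cite{DGM} is used to show that the codewords are cubic functions. Ax's theorem \cite{Ax}, classically proved with Gauss sums and Stickelberger's congruence, then shows that $q^t$ divides their numbers of zeros. The binary equality is taken from Kasami and Lin \cite{KL}, whose result rests on weight distributions of subcodes of second-order Reed--Muller codes \cite{Ber}. Zheng \cite{Zexact} has since enlarged the family and proved equality for every $q$. That work keeps Ax's theorem for the lower bound. For the upper bound it uses the rank results of Li \cite{Li} and the classification of quadratic forms.

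We retain the strategy of improving the BCH bound by a divisibility property of cubic functions, which is due to Kasami and Tokura \cite{KT} and was developed in \cite{ZYZYX}. We carry it out using only basic facts about finite fields and roots of unity. There are three simplifications.

First, we regard codewords as polynomials of degree at most $n-\delta$. This integer has just three nonzero $q$-adic digits, so the Bose distance and the cubic property take a few lines each. Second, the lower bound needs only divisibility by $pq^s$. This can be proved over the prime field by expanding a product (Lemma~\ref{divlemma}). Third, a word of minimum weight is obtained from a single quadratic function by repeatedly restricting to a hyperplane and pulling back to the whole field (Lemma~\ref{quadlemma}). No weight or rank distribution is involved.

Section~\ref{preliminaries} sets up the polynomial description of the codes, and Section~\ref{auxiliary} proves the two lemmas. Theorem~\ref{mainth} is deduced in Section~\ref{mainresult}, and Section~\ref{conclusion} contains closing remarks. The Appendix, which is not needed for Theorem~\ref{mainth}, shows that the same construction gives Zheng's equality for this family over every $\F_q$.

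\section{Preliminaries}\label{preliminaries}

\subsection{Codewords as polynomials}
We use the representation of Mattson and Solomon \cite{MS}. Let $\PP$ be the set of polynomials $f=\sum_{e=0}^{n-1}f_ex^e\in\F_{q^m}[x]$ that map $\F_{q^m}^*$ into $\F_q$. Comparing $f^q$ with $f$ modulo $x^n-1$ shows that $f\in\PP$ if and only if
\begin{equation}\label{frob}
f_{qe\bmod n}=f_e^q\qquad(0\le e<n).
\end{equation}
In particular, $f(0)\in\F_q$ as well. By interpolation, $f\mapsto\mathbf c_f=(f(\beta^i))_{0\le i<n}$ is a bijection from $\PP$ to $\F_q^n$. Since $\sum_i f(\beta^i)\beta^{ij}=-f_{n-j}$ for $1\le j\le n$, we have
\begin{equation}\label{code}
\C_{(q,m,\delta)}=\{\mathbf c_f: f\in\PP,\ \deg f\le n-\delta\}.
\end{equation}
Write $N(f)$ for the number of zeros of $f$ in $\F_{q^m}$. Then $N(f)\le\deg f$ for $f\ne0$, and
\begin{equation}\label{weight}
\wt(\mathbf c_f)\ge n-N(f),\quad\text{with equality if }f(0)\ne0.
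\end{equation}
The trace from $\F_{q^m}$ to $\F_q$ is denoted by $\Tr$.

\subsection{Cyclotomic cosets}
Write each integer $0\le e<n$ with $m$ digits in base $q$. The sum of these digits is the \emph{$q$-weight} of $e$. Multiplication by $q$ modulo $n$ rotates the digits, and the rotations of $e$ form its \emph{cyclotomic coset} $C_e$. We call $e$ an \emph{exponent} of $f$ if $f_e\neq0$. By \eqref{frob}, every rotation of an exponent of $f\in\PP$ is again an exponent of $f$, and
\begin{equation*}
\theta_e(x)=\sum_{j\in C_e}x^j\ \in\PP .
\end{equation*}
If $e=q^{i_1}+\cdots+q^{i_w}$ with $m-1=i_1>\cdots>i_w\ge0$, the \emph{gaps} of $e$ are $g_j=i_j-i_{j+1}$ for $1\le j\le w$, where $i_{w+1}=-1$. They sum to $m$. Rotating another digit $1$ into the leading position permutes them cyclically.

\section{Auxiliary results}\label{auxiliary}
The first lemma is a weak form of Ax's theorem. For $p=2$, the proof below is the covering argument of Moreno and Moreno \cite{MM}. Elementary treatments of odd prime fields can be found in \cite{Wilson,CRRM,CR}. Here the factorization of $1+X+\cdots+X^{p-1}$ lets the binary argument serve for every $p$.

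\begin{lemma}\label{divlemma}
Let $r\ge1$. If all exponents of $f\in\PP$ have $q$-weight at most $r$, then $q^m$ divides $(qN(f))^r$.
\end{lemma}

\begin{proof}
Write $q^m=p^M$ and $L=M(p-1)$. Let $\zeta$ be a primitive complex $p$th root of unity and put $\pi=1-\zeta$. In $\Z[\zeta]$, each $\zeta^c-1$ is a multiple of $\pi$, and $p=\prod_{j=1}^{p-1}(1-\zeta^j)$ is a unit times $\pi^{p-1}$. Hence $q^m$ is a unit times $\pi^L$. As $\Z[\zeta]\cap\mathbb Q=\Z$, it suffices to show that $\pi^{\lceil L/r\rceil}$ divides
\begin{equation*}
qN(f)=\sum_{\lambda}\sum_{x\in\F_{q^m}}\zeta^{\lambda(f(x))},
\end{equation*}
where $\lambda$ runs over the $\F_p$-linear maps $\F_q\to\F_p$.

Fix $\lambda$, extend it linearly to $\F_{q^m}$, and let $S$ be the inner sum. Each monomial of $f$ is a product of at most $r$ of the $\F_p$-linear maps $x^{q^i}$. Thus $\lambda(f(x))$ is a polynomial $P(y_1,\ldots,y_M)$ of degree at most $r$ in the coordinates of $x$ over $\F_p$.

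For a vector $z$ of zeros and ones, let $|z|$ be its number of ones. Comparing coefficients in $\prod_{j=1}^{p-1}(1-\zeta^jX)=1+X+\cdots+X^{p-1}$ gives
\begin{equation*}
\sum_{z\in\{0,1\}^{p-1},\ |z|=y}(-1)^{|z|}\zeta^{\sum_j jz_j}=1\qquad(0\le y\le p-1).
\end{equation*}
We may therefore substitute $y_i=z_{i,1}+\cdots+z_{i,p-1}$ for each $i$ and obtain
\begin{equation}\label{cube}
S=\sum_{z\in\{0,1\}^L}(-1)^{|z|}\zeta^{G(z)},\qquad
G(z)=P(y_1,\ldots,y_M)+\sum_{i,j}jz_{i,j}.
\end{equation}
On $\{0,1\}^L$ we can write $G=\sum_Ic_Iz_I$ with $c_I\in\F_p$, where $I$ runs over the sets of at most $r$ variables and $z_I\in\{0,1\}$ is the product of the variables in $I$. Then
\begin{equation*}
\zeta^{G(z)}=\prod_I\bigl(1+(\zeta^{c_I}-1)z_I\bigr).
\end{equation*}
Expand this product. A term that omits some variable contributes zero to the alternating sum \eqref{cube}. A term that involves all $L$ variables has at least $L/r$ factors $\zeta^{c_I}-1$. Hence $\pi^{\lceil L/r\rceil}$ divides $S$.
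\end{proof}

The second lemma supplies the words of minimum weight. For $m\geq4$ and $1\le k\le m/2$, put
\begin{equation*}
A_k=q^{m-1}+q^{m-1-k},
\end{equation*}
and let $\QQ_k$ consist of those $f\in\PP$ whose exponents all have the form $0$, $q^i$, or $q^i+q^j$ with $k\le j-i\le m-k$. The last condition says that $i$ and $j$ are at distance at least $k$ modulo $m$. Every $f\in\QQ_k$ has degree at most $A_k$.

The statement of the lemma is known from \cite{Ber,KL}. Linearized substitutions like the one in our proof are used in \cite{BST,Zgood} to enlarge a support that lies inside a subspace. We apply one to a hyperplane that cuts across the support.

\begin{lemma}\label{quadlemma}
Let $q=2$, $m\ge4$ and $1\le k\le m/2$. Then $N(f)=A_k$ for some $f\in\QQ_k$.
\end{lemma}

\begin{proof}
We use downward induction on $k$, starting from $h=\lfloor m/2\rfloor$. The polynomials $\theta_{A_h}(x)+\Tr(bx)$, $b\in\F_{2^m}$, are nonzero members of $\QQ_h$. All of them vanish at $0$, and half of them vanish at any given $x\neq0$. So one of them, say $f$, has $2^{m-1}<N(f)\le A_h$. Lemma~\ref{divlemma} with $r=2$ shows that $2^{\lceil m/2\rceil-1}=2^{m-1-h}$ divides $N(f)$. Hence $N(f)=A_h$.

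Now let $k\ge2$, and let $f\in\QQ_k$ have $A_k$ zeros. As a function on the $\F_2$-space $\F_{2^m}$, $f$ is quadratic. It is not affine, since $A_k\notin\{0,2^{m-1},2^m\}$. Hence for some $v$ the affine function $f(x+v)+f(x)$ is nonconstant, and its zeros form an affine hyperplane $H$. The complement of $H$ splits into $2^{m-2}$ pairs $\{x,x+v\}$, each containing exactly one zero of $f$. Thus $H$ contains
\begin{equation*}
A_k-2^{m-2}=A_{k-1}/2
\end{equation*}
zeros of $f$. Write $H=a\ker(\Tr)+b$ with $a\ne0$. The map $\varphi(x)=a(x^2+x)+b$ takes $\F_{2^m}$ two-to-one onto $H$, so $f\circ\varphi$ has $A_{k-1}$ zeros. Finally, $\varphi(x)^{2^i}$ involves only $1$, $x^{2^i}$ and $x^{2^{i+1}}$. The substitution therefore lowers the distance between the two indices of a quadratic term by at most one, and $f\circ\varphi$, reduced modulo $x^{2^m}-x$, lies in $\QQ_{k-1}$.
\end{proof}

\section{Proof of the main result}\label{mainresult}

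\begin{proof}[Proof of Theorem~\ref{mainth}]
By \eqref{code}, the codewords correspond to the polynomials $f\in\PP$ of degree at most
\begin{equation*}
D=n-\delta=q^{m-1}+q^{m-1-u}+q^s=A_u+q^s .
\end{equation*}
Since $m\le4u+3$ and $u\ge3$, the hypotheses give
\begin{equation}\label{range}
u<s+1\le\frac{m-1}{3}<2u .
\end{equation}

{\bf Step 1.} \emph{The Bose distance is $\delta$.}
The gaps of $D$ are $u$, $m-u-(s+1)$ and $s+1$. By \eqref{range} and $m\ge4u$, the first is smaller than the other two, so $D$ is the largest of its rotations. Thus $\theta_D$ has degree exactly $D$, and it gives a word of $\C_{(q,m,\delta)}$ outside $\C_{(q,m,\delta+1)}$. Hence $d_B=\delta$.

{\bf Step 2.} \emph{If $f\in\PP$ and $\deg f\le D$, then every exponent $e$ of $f$ has $q$-weight at most $3$.}
All rotations of $e$ are at most $D<2q^{m-1}$, so every digit of $e$ is $0$ or $1$. Suppose that $w\ge4$ digits equal $1$. Rotate $e$ so that its leading digit is $1$ and $g_1$ is its smallest gap. Then $g_1\le\lfloor m/4\rfloor=u$, so $e\le D$ forces $g_1=u$ and $i_3\le s$. This gives
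\begin{equation*}
2u\le g_3+\cdots+g_w=i_3+1\le s+1,
\end{equation*}
contrary to \eqref{range}.

{\bf Step 3.} \emph{The minimum distance is at least $\delta+q^s$.}
Let $f\in\PP$ be nonzero with $\deg f\le D$. By Step~2 and Lemma~\ref{divlemma}, $q^{m-3}$ divides $N(f)^3$. Since $m-3>3s$ by \eqref{range}, $N(f)$ is a multiple of $pq^s$. So is $A_u$, because $m-1-u>s$. The bound $N(f)\le D=A_u+q^s$ therefore improves to $N(f)\le A_u$. By \eqref{weight},
\begin{equation*}
\wt(\mathbf c_f)\ge n-A_u=\delta+q^s .
\end{equation*}

{\bf Step 4.} \emph{Equality holds for $q=2$.}
Lemma~\ref{quadlemma} gives $f\in\PP$ with $\deg f\le A_u<D$ and $N(f)=A_u$. After translating the variable, we may assume that $f(0)\ne0$. By \eqref{code} and \eqref{weight}, $\mathbf c_f$ is then a codeword of weight $n-A_u=\delta+2^s$.
\end{proof}

\section{Conclusion and Remarks}\label{conclusion}
We have derived the counterexamples of \cite{ZYZYX}, including their exact binary distances, from a product expansion and a hyperplane substitution. As in the original argument, the divisibility of the zero counts of cubic functions limits the gap obtained to order $n^{1/3}$. The question in \cite{ZYZYX} of whether $d-d_B$ can grow faster is not addressed here.

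\section{Appendix}\label{append}
We show that Lemma~\ref{quadlemma} holds for every prime power $q$. Step~4 then gives $d(\C_{(q,m,\delta)})=\delta+q^s$ for every $q$, a result first proved in \cite{Zexact}.

\begin{proof}
Let $h=\lfloor m/2\rfloor$. Averaging over $b$ as before, we find $f=\theta_{A_h}(x)+\Tr(bx)\in\QQ_h$ with $q^{m-1}<N(f)\le\deg f=A_h$. Raising $f$ to the $q$th power permutes its terms, except that the factor $x^{q^0}$ reappears as $x^{q^m}$. Thus
\begin{equation*}
f\cdot(f^{q-1}-1)=(x^{q^m}-x)f' .
\end{equation*}
The derivative $f'$ equals $b+x^{q^h}$ for even $m$ and $b+x^{q^h}+x^{q^{h+1}}$ for odd $m$, so it is a $q^h$th power. Modulo $q^h$, a root of $f$ therefore has multiplicity $1$ if it lies in $\F_{q^m}$ and $0$ otherwise. Hence $N(f)\equiv A_h\pmod{q^h}$. Since $A_h-q^h\le q^{m-1}$, we get $N(f)=A_h$.

For the induction step, let $k\ge2$ and let $f\in\QQ_k$ have $A_k$ zeros. The terms of $f$ whose exponents have $q$-weight $2$ make up a quadratic form $Q$. It is $\F_q$-valued by \eqref{frob}, and it is nonzero because $f$ is not affine. By \eqref{frob} again, the linearized polynomial
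\begin{equation*}
Q'(x)=\sum_{j=k}^{m-k}f_{1+q^j}x^{q^j}
\end{equation*}
is nonzero. It has at most $q^{m-2k}$ distinct roots, so its kernel in $\F_{q^m}$ has a complement of dimension at least $2k\ge4$. A quadratic form in three or more variables over $\F_q$ has a nontrivial zero, so there is $v$ with $Q(v)=0$ and $Q'(v)\ne0$.

The affine function $\ell(x)=f(x+v)-f(x)$ is nonconstant, since its coefficient of $x$ is $Q'(v)$. Let $H$ be the hyperplane $\ell=0$. From $Q(v)=0$ we get
\begin{equation*}
f(x+cv)=f(x)+c\,\ell(x)\qquad(c\in\F_q).
\end{equation*}
The complement of $H$ thus splits into $q^{m-1}-q^{m-2}$ lines $x+\F_qv$, each containing exactly one zero of $f$. This leaves $A_{k-1}/q$ zeros in $H$. Write $H=a\ker(\Tr)+b$. Then $\varphi(x)=a(x^q-x)+b$ maps $\F_{q^m}$ $q$-to-one onto $H$. As in the binary case, $f\circ\varphi$ reduces modulo $x^{q^m}-x$ to a member of $\QQ_{k-1}$ with $A_{k-1}$ zeros.
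\end{proof}

\end{document}
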